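\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite,url}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Tsh}{\mathcal{T}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{The Least Noise Cost of Over-the-Scene Computation: A Sharp Converse to the Transfer Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A radar can estimate a weighted sum of the reflectivities of an unresolved population directly from readout energies. The transfer theorem of Azimi-Abarghouyi and Brinton bounds the noise cost of doing so from below by the squared Wiener norm of the weighting kernel, but it does not say whether any waveform comes near this bound, or even has finite cost. We prove the converse. On a delay--Doppler parallelogram of any area $a$, a kernel is computable by some waveform exactly when its Wiener norm is finite, and one waveform comes within a factor $2+O(a)$ of the bound. Both the constant $2$ and the order $a$ are optimal. Up to a factor $1+O(a)$, the least cost is the value of a design problem over autocorrelations of probability measures, which identifies the kernels that attain the bound as $a\to0$. For compactly supported kernels prescribed on the whole plane, two waveforms suffice. No norm describes the least one-waveform cost uniformly in $a$. The mass beyond a boundary resolved to one part in $n$ has least cost $(1+o(1))\pi^{-2}\ln^2n$, against order $n$ for a chirp's bin sum. Finally, the Wiener norm bounds the variance of every unbiased estimator, even under adaptive illumination.
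\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{A}{radar} facing a flock or a swarm is often asked for a single number, such as the mass that will pass a boundary within three seconds. This number is the integral $\int\Psi\,d\mu$ of a kernel $\Psi$ against the reflectivity measure $\mu$ of the scene on the delay--Doppler plane. Azimi-Abarghouyi and Brinton \cite{azimi2026scene} showed how to obtain such integrals from weighted readout energies without resolving the members, and called the method over-the-scene computation. Their transfer theorem gives the noise cost of $\Psi$ for each fixed waveform. It also bounds this cost, for all waveforms of energy $E$, from below by $\norm{\Fs\Psi}_{L^1}^2/E^2$, where $\Fs\Psi$ is the spectrum of the kernel. We call this the \emph{transfer bound}.

The bound is attained only if $|\Fs\Psi|$ is proportional to a squared ambiguity surface, and \cite{azimi2026scene} leaves open which spectra have this form. For a general kernel, nothing is asserted about the best waveform. The obstacle is that the cost depends on the reciprocal of the ambiguity function. This function of two variables is generated by a signal of one variable, so it cannot be shaped freely, and a single zero can make the cost infinite.

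The obstacle can be overcome because members occupy a bounded region, outside which the kernel is immaterial. On a region of small area, a waveform acts like a probability distribution of energy over time and frequency, and its squared ambiguity surface acts like the autocorrelation of that distribution. Put half of the energy at one reference point and distribute the rest in proportion to $|\Fs\Psi|$. Half of the autocorrelation then has exactly the shape that the transfer bound asks for, so the cost is at most twice the bound. We turn this picture into exact computation by one waveform, extend it to regions of every area, and show that the factor two is unavoidable.

\subsection{Contributions}
\begin{enumerate}
\item \emph{Computability and least cost} (Theorem~\ref{thm:main}). On a parallelogram of area $a$, the computable kernels are exactly those of finite Wiener norm. The worst ratio of the least cost to the transfer bound is $2+\Theta(a)$, uniformly over all $a>0$.
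\item \emph{The cost of each kernel} (Theorem~\ref{thm:main}(ii), Proposition~\ref{prop:auto}). An autocorrelation design problem gives the least cost up to a factor $1+O(a)$. As $a\to0$, the transfer bound is attained exactly when the modulus of a minimal spectrum is an autocorrelation. This answers the small-area form of the question in \cite{azimi2026scene}.
\item \emph{Large regions} (Theorems~\ref{thm:two} and \ref{thm:mux}). Two waveforms compute every compactly supported kernel with integrable spectrum on the whole plane. On bounded regions, the cube root of the one-waveform cost is subadditive, and no larger power is subadditive on all regions.
\item \emph{Boundary crossings} (Theorem~\ref{thm:boundary}). For the motivating functional of \cite{azimi2026scene}, the least cost grows as $\pi^{-2}\ln^2n$ in the number $n$ of resolution bins, whereas the bin sum pays order $n$.
\item \emph{Adaptive estimators} (Theorem~\ref{thm:adaptive}). The transfer bound extends from quadratic receivers to all unbiased estimators with adaptively chosen waveforms. At low signal-to-noise ratio (SNR), one fixed waveform is within a factor $2+O(a)$ of the best of them.
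\end{enumerate}

\section{Related Work}\label{sec:related}
\textbf{Ambiguity functions and their zeros.} The closest result is Theorem~1 of \cite{azimi2026scene}, restated as Proposition~\ref{prop:transfer}; it rests on Werner's convolution theorem \cite{werner1984quantum}. Least-squares synthesis of ambiguity functions \cite{sussman1962least} and limits on their volume and height \cite{price1965bounds} are classical. Gr\"ochenig, Jaming, and Malinnikova \cite{grochenig2020zeros} found non-Gaussian signals with zero-free ambiguity functions. De Dios Pont, Jaming, Liehr, and Taylor \cite{dedios2026holes} prescribe small open zero sets and exclude certain annuli. The cost studied here requires a quantitative lower bound adapted to an arbitrary integrable spectrum, in the spirit of the theorem of de Leeuw, Kahane, and Katznelson on Fourier coefficients of continuous functions \cite{deleeuw1977coefficients}.

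\textbf{Underspread channels.} Well-localized pulses are approximate eigenfunctions of channels with small delay--Doppler spread \cite{kozek1998nonorthogonal,jung2008approximate}. Lemma~\ref{lem:compare} builds on this idea, with a pulse whose square satisfies the Strang--Fix conditions \cite{strang1973fourier}. We need, in addition, an error that is small relative to an arbitrary weighted norm of the channel's transfer function.

\textbf{Optimal design.} Elfving's theorem expresses the least variance of a linear functional in regression as a squared $\ell^1$-type norm \cite{elfving1952optimum}. Here the design measure cannot be chosen freely: on small regions it must be an autocorrelation, like the difference coarray of an incoherent imaging system \cite{hoctor1990unifying}. Our use of a reference point is borrowed from holography \cite{leith1962reconstructed}, and the matching lower bound ends with the bipartite case of the Motzkin--Straus inequality \cite{motzkin1965maxima}. The quantity $\pi^{-1}\ln n$ in Theorem~\ref{thm:boundary} is familiar from the factorization of prefix sums in private counting \cite{fichtenberger2023constant}.

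\section{System Model and the Transfer Bound}\label{sec:model}
We use the model of \cite{azimi2026scene}. For $\xi=(\tau,\nu)$ and $\zeta=(x,\omega)$, let $(\Tsh_\xi s)(t)=s(t-\tau)e^{j2\pi\nu t}$ on $L^2(\R)$ and $e_\zeta(\xi)=e^{j2\pi(\omega\tau-\nu x)}$, so that
\begin{equation}\label{eq:commute}
\Tsh_\zeta\Tsh_\xi=e_\zeta(\xi)\,\Tsh_\xi\Tsh_\zeta .
\end{equation}
The cross-ambiguity function is $\chi_{u,v}(\zeta)=\ip{\Tsh_\zeta u}{v}$, and $\chi_s=\chi_{s,s}$. Moyal's identity \cite{grochenig2001foundations} gives
\begin{equation}\label{eq:moyal}
\norm{\chi_{u,v}}_{L^\infty}\le\norm{u}\norm{v}=\norm{\chi_{u,v}}_{L^2}.
\end{equation}
A complex measure $w$ on $\R^2$, of total variation $\norm{w}_1$, has the symplectic Fourier transform $\Fs w=\int e_\zeta\,dw(\zeta)$; on $L^2(\R^2)$, $\Fs$ is a unitary involution.

A \emph{receiver} is a Hermitian Hilbert--Schmidt operator $Q$, whose eigenvectors are the templates and whose eigenvalues weight the readout energies. With the waveform $s$, its mean output above the noise floor is $\int g_{s,Q}\,d\mu$, where $g_{s,Q}(\xi)=\ip{Q\Tsh_\xi s}{\Tsh_\xi s}$ is the \emph{kernel} of the pair $(s,Q)$. White noise of density $\sigma^2$ alone produces the output variance $\sigma^4\norm{Q}_{\HS}^2$.
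\begin{proposition}[Transfer theorem {\cite[Theorem~1 and its proof]{azimi2026scene}}]\label{prop:transfer}
Every receiver is a weak integral $Q=\int\eta_Q(\zeta)\Tsh_\zeta\,d\zeta$ with $\norm{\eta_Q}_{L^2}=\norm{Q}_{\HS}$, and
\begin{equation}\label{eq:transfer}
\ip{Q\Tsh_\xi u}{\Tsh_\xi v}=\Fs[\eta_Q\chi_{u,v}](\xi).
\end{equation}
For real $\Psi\in L^2(\R^2)$ and $\norm{s}^2=E$, the least $\norm{Q}_{\HS}^2$ with $g_{s,Q}=\Psi$ almost everywhere is, with $0/0=0$,
\begin{equation}\label{eq:cost}
c_s(\Psi)=\int\frac{|\Fs\Psi|^2}{|\chi_s|^2}\,d\zeta\ \ge\ \frac{\norm{\Fs\Psi}_{L^1}^2}{E^2}.
\end{equation}
\end{proposition}
The case $u\ne v$ of \eqref{eq:transfer} follows by polarization. The rank-one receiver $Q=hh^*$ has $\eta_Q=\chi_h^*$, so
\begin{equation}\label{eq:self}
|\chi_{s,h}|^2=\Fs[\chi_s\chi_h^*],\qquad|\chi_s|^2=\Fs[|\chi_s|^2].
\end{equation}

Let the members lie in a compact set $\D\subset\R^2$. As in \cite[Section~III]{azimi2026scene}, a kernel may be changed outside $\D$. The \emph{least noise cost} and the \emph{Wiener norm} of a real function $\Psi$ on $\D$ are
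\begin{align}
C(\Psi)&=\inf\{\norm{s}^4\norm{Q}_{\HS}^2:\ g_{s,Q}=\Psi\text{ on }\D\},\label{eq:C}\\
\norm{\Psi}_A&=\inf\{\norm{w}_1:\ \Fs w=\Psi\text{ on }\D\},\label{eq:A}
\end{align}
with $\inf\emptyset=\infty$. Thus $C(\Psi)/E^2$ is the infimum of $c_s(\tilde\Psi)$ over waveforms of energy $E$ and continuous extensions $\tilde\Psi\in L^2$ of $\Psi$. Likewise, $\norm{\Psi}_A$ is the infimum of $\norm{\Fs\tilde\Psi}_{L^1}$, because $\D$ has compactly supported cutoffs whose spectra have $L^1$ norm arbitrarily close to one \cite[Theorem~2.6.8]{rudin1962fourier}. The transfer bound therefore reads $C(\Psi)\ge\norm{\Psi}_A^2$.

For a positive measure $\lambda$ and a complex measure $m$ on $\D$, both finite, put
\begin{align*}
\hat m(\zeta)&=\int e_\zeta\,dm,\qquad\norm{m}_\lambda^2=\int|\hat m|^2\,d\lambda,\\
J_\lambda(\Psi)&=\inf\Big\{\int|\phi|^2d\lambda:\ \Fs[\phi\lambda]=\Psi\text{ on }\D\Big\}.
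\end{align*}
When $\norm{s}=1$ and $d\lambda=|\chi_s|^2d\zeta$, we write $\norm{m}_s$ and $J_s$. Expanding the square and using \eqref{eq:self},
\begin{align}
\norm{m}_\lambda^2&=\iint(\Fs\lambda)(\xi-\xi')\,dm(\xi)\,dm^*(\xi'),\nonumber\\
\norm{m}_s^2&=\iint|\chi_s(\xi-\xi')|^2\,dm(\xi)\,dm^*(\xi').\label{eq:gram}
\end{align}
\begin{lemma}[Duality]\label{lem:dual}
$C(\Psi)=\inf_{\norm{s}=1}J_s(\Psi)$. Moreover, $J_\lambda(\Psi)$ is the least $J$ such that
\begin{equation}\label{eq:dual}
\Big|\int\Psi\,dm\Big|^2\le J\,\norm{m}_\lambda^2
\end{equation}
for all finitely supported $m$ on $\D$. If this $J$ is finite, \eqref{eq:dual} holds for every finite $m$ on $\D$.
\end{lemma}

\section{What the Best Illumination Can Compute}\label{sec:compute}
\subsection{The Converse to the Transfer Bound}
The \emph{autocorrelation} $p^\circ$ of a probability measure $p$ is the law of the difference of two independent samples from $p$. Define the \emph{autocorrelation cost}
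\begin{equation}\label{eq:C0}
C^0(\Psi)=\inf_pJ_{p^\circ}(\Psi),
\end{equation}
with the infimum over all probability measures on $\R^2$.
\begin{theorem}[Least noise cost]\label{thm:main}
There is an absolute constant $\kappa$ such that the following holds whenever $\D$ lies in a parallelogram of area $a>0$.
\begin{enumerate}
\item[(i)] Every real $\Psi$ on $\D$ satisfies
\begin{equation}\label{eq:main}
\norm{\Psi}_A^2\le C(\Psi)\le(2+\kappa a)\norm{\Psi}_A^2 .
\end{equation}
In particular, some waveform computes $\Psi$ on $\D$ if and only if $\norm{\Psi}_A<\infty$.
\item[(ii)] Every real $\Psi$ on $\D$ satisfies
\begin{equation}\label{eq:formula}
e^{-2\pi a}\,C^0(\Psi)\le C(\Psi)\le(1+\kappa a)\,C^0(\Psi).
\end{equation}
\item[(iii)] If $\D$ is the whole parallelogram and $b=\max\{a,1+a/7\}$, then
\begin{equation}\label{eq:sharp}
\sup_{\norm{\Psi}_A=1}C(\Psi)\ge2b,\qquad C(1)\ge b,\qquad C^0(1)=1 .
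\end{equation}
\end{enumerate}
\end{theorem}
The computation is exact on $\D$, uses one waveform, and assumes no smoothness or symmetry of the kernel. By (iii), the upper bounds in (i) and (ii) are optimal at every area, apart from the value of $\kappa$. The kernels that force the factor two are rapidly oscillating cosines: one signal can place only half of its ambiguity volume near a pair of distant opposite lags. Small areas are typical of radar scenes; the default scene of \cite{azimi2026scene}, with spreads of $0.6$~\textmu s and about $10$~kHz, has $a\approx0.006$.

\subsection{Small Regions and Equality}
For small $a$, Theorem~\ref{thm:main}(ii) comes from a correspondence between waveforms and energy distributions that does not depend on the kernel.
\begin{lemma}[Waveforms and autocorrelations]\label{lem:compare}
Let $\D$ lie in a parallelogram of area $a$.
\begin{enumerate}
\item[(i)] For every unit-norm $s$ there is a probability measure $p$ with $\norm{m}_s^2\le e^{2\pi a}\norm{m}_{p^\circ}^2$ for all finitely supported $m$ on $\D$.
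\item[(ii)] There are absolute constants $a_0,\kappa_0>0$ such that, if $a\le a_0$, every probability measure $p$ admits a unit-norm $s$ with $\norm{m}_{p^\circ}^2\le(1+\kappa_0a)\norm{m}_s^2$ for all such $m$.
\end{enumerate}
\end{lemma}
\begin{proposition}[Autocorrelation cost]\label{prop:auto}
$\norm{\Psi}_A^2\le C^0(\Psi)\le2\norm{\Psi}_A^2$. If $\D$ is the closure of its interior and $0<\norm{\Psi}_A<\infty$, then $C^0(\Psi)=\norm{\Psi}_A^2$ if and only if $\Psi=\Fs w$ on $\D$ for a measure $w$ with $|w|=\norm{\Psi}_A\,p^\circ$ for some probability measure $p$.
\end{proposition}
Both $C^0$ and $\norm{\cdot}_A$ are unchanged when region and kernel are shrunk together. By \eqref{eq:formula}, the least cost of $\Psi(\cdot/\varepsilon)$ on $\varepsilon\D$ therefore tends to $C^0(\Psi)$ as $\varepsilon\to0$. In this limit, autocorrelations replace squared ambiguity surfaces in the equality condition of the transfer bound.

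\subsection{Large Regions and the Whole Plane}
When $a$ is large, the zeros of the ambiguity function matter. We first avoid them with two waveforms and then merge the two into one.
\begin{theorem}[Two waveforms on the whole plane]\label{thm:two}
Let $\Psi$ be real and continuous, vanish outside a parallelogram of area $a$, and have $\Fs\Psi\in L^1$. Then there are unit-norm waveforms $s_1,s_2$ and receivers $Q_1,Q_2$ with $g_{s_1,Q_1}+g_{s_2,Q_2}=\Psi$ on all of $\R^2$ and
\begin{equation}\label{eq:two}
\norm{Q_1}_{\HS}^2+\norm{Q_2}_{\HS}^2\le\kappa_1(1+a)\norm{\Fs\Psi}_{L^1}^2,
\end{equation}
where $\kappa_1$ is an absolute constant.
\end{theorem}
By \eqref{eq:moyal} and \eqref{eq:transfer}, every finite sum of kernels has an integrable spectrum. Hence a compactly supported kernel that finitely many waveforms can compute on the plane needs only two.
\begin{theorem}[Merging waveforms]\label{thm:mux}
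(i) On every compact $\D$,
\begin{equation}\label{eq:mux}
C(\Psi+\Psi')^{1/3}\le C(\Psi)^{1/3}+C(\Psi')^{1/3}.
\end{equation}
(ii) For every even $n$ there are a square $\D$ and kernels $\Psi_1,\dots,\Psi_n$ with $C(\Psi_i)\le1$ and $C(\sum_i\Psi_i)\ge n^3/20$.
\end{theorem}
One might hope to remove the area from \eqref{eq:main} by using a better norm. Part (ii) rules this out. If $C$ were within absolute factors of a squared norm, even a norm that depends on $\D$, the sum in (ii) would cost $O(n^2)$.

\section{The Cost of a Boundary}\label{sec:boundary}
Members with a common predicted range lie on a line $\nu-\alpha\tau=\text{const}$, whose slope $\alpha$ is set by the look-ahead time \cite{azimi2026scene}. Fix the region $\D=\{|\tau|\le\tau_0,\ |\nu-\alpha\tau|\le U\}$. The mass beyond its central line, resolved to one part in $n$, has the kernel
\begin{equation}\label{eq:ramp}
\Psi_n=\min\Big\{1,\max\Big\{0,\ \frac12+\frac{n(\nu-\alpha\tau)}{2U}\Big\}\Big\}.
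\end{equation}
\begin{theorem}[Boundary cost]\label{thm:boundary}
For all fixed $\alpha$ and $\tau_0,U>0$,
\begin{equation}\label{eq:boundary}
C(\Psi_n)=(1+o(1))\,\frac{\ln^2n}{\pi^2}\qquad(n\to\infty).
\end{equation}
By contrast, every unit-norm waveform of constant envelope and duration $T$ has $J_s(\Psi_n)\ge TU(1-1/n)$.
\end{theorem}
A sweep whose bins are as wide as the transition has $T=n/(2U)$, and its bin sum pays about $n/2$ noise terms. By the second statement, no constant-envelope waveform of that duration computes $\Psi_n$ for less than $(n-1)/2$. The gain comes from shaping the amplitude. Up to a correction of vanishing energy, the waveform in the proof is a chirp of rate $\alpha$ whose power decays like $1/(t\sqrt{\ln t})$. It gives asymptotically equal ambiguity volume to the octaves of lag, as the spectrum of a step requires.

\section{Limits for Adaptive Estimators}\label{sec:statistics}
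The noise cost is defined through quadratic receivers, but it also governs general ones. Let $\mu=\sum_k\rho_k\delta_{\xi_k}$ have finitely many members. Under the block Rayleigh model of \cite{azimi2026scene}, a look with waveform $s$ returns a zero-mean circular Gaussian signal of covariance
\begin{equation}\label{eq:Sigma}
\Sigma=\sigma^2I+\sum_k\rho_k(\Tsh_{\xi_k}s)(\Tsh_{\xi_k}s)^*,
\end{equation}
with amplitudes and noise renewed in each look. A \emph{scheme} takes $M$ looks of energy $E$, may choose each waveform from the earlier returns, and applies an arbitrary estimator.
\begin{theorem}[Adaptive illumination]\label{thm:adaptive}
Let $\D$ be a parallelogram of area $a$, let $\Psi$ be real and continuous, and let $\bar\mu>0$. Consider the schemes that are unbiased for $\int\Psi\,d\mu$ on all scenes in $\D$ of mass at most $\bar\mu$. The infimum $V$ of their worst-case variances on these scenes satisfies
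\begin{equation}\label{eq:adaptive}
\sigma^4\norm{\Psi}_A^2\le ME^2V\le(2+\kappa a)(\sigma^2+E\bar\mu)^2\norm{\Psi}_A^2 .
\end{equation}
The upper bound needs only a fixed waveform and a quadratic receiver.
\end{theorem}
Unbiased estimation with bounded variance is thus possible, at any SNR, exactly when $\norm{\Psi}_A<\infty$. As $E\bar\mu/\sigma^2\to0$, adaptation, time sharing, and nonquadratic processing together gain at most the factor $2+\kappa a$. Unlike the bounds of \cite[Theorem~7]{azimi2026scene}, which hold for known positions, \eqref{eq:adaptive} accounts for the positions being unknown.

\section{Discussion}\label{sec:discussion}
\textbf{Operating regimes.} As in the transfer theorem, waveforms are constrained only in energy. Limits on peak power, duration, or bandwidth can raise the cost, as Theorem~\ref{thm:boundary} illustrates. The noise cost decides the variance at low SNR; at high SNR speckle dominates, and the two sides of \eqref{eq:adaptive} separate. We have not optimized $\kappa$, and the value given by the proof is large, so \eqref{eq:main} is not a useful numerical guarantee at a given practical area.

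\textbf{Open problems.} We do not know whether one waveform can replace the two in Theorem~\ref{thm:two}. Theorem~\ref{thm:mux}(i) shows that it can on every bounded region, with a constant independent of that region. On the whole plane, however, \eqref{eq:cost} diverges whenever a Lipschitz $\chi_s$ vanishes at a point where the continuous function $\Fs\Psi$ does not. Also open are the best constant as $a\to\infty$ and the description of squared ambiguity surfaces outside the small-area limit.

\section{Conclusion}
The Wiener norm decides which functionals of a bounded scene illumination can compute. Its square gives their least noise cost up to the optimal factor $2+O(a)$, and on small regions an autocorrelation design problem gives the cost of each kernel. For boundary crossings, the best illumination reduces the cost from linear to squared-logarithmic in the resolution.

\appendices
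\section{Proofs for Sections~\ref{sec:model} and \ref{sec:compute}}\label{app:compute}
Every linear map of determinant one acts on the shifts $\Tsh_\xi$, up to phases, through a unitary operator \cite[Chapter~9]{grochenig2001foundations}. Conjugating $Q$ by a shift translates its kernel. These changes of coordinates preserve $C$, $C^0$, and $\norm{\cdot}_A$, so we may take the parallelogram to be $[-r,r]^2$ with $a=4r^2$.

We fix a smooth real cutoff $\theta$, equal to one on $[-1,1]^2$ and supported in $(-2,2)^2$, and the pulse $\varphi(t)=2^{1/4}e^{-\pi t^2}$, for which $|\chi_\varphi(\zeta)|=e^{-\pi|\zeta|^2/2}$. The Wiener norm is submultiplicative. A coordinate function restricted to $[-\ell,\ell]$ has Wiener norm at most $\ell$, since it extends to a triangular wave of period $4\ell$ whose Fourier coefficients have absolute sum $\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
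If $\Psi=\Fs[\phi\lambda]$ on $\D$, then $\int\Psi\,dm=\int\phi\,\hat m\,d\lambda$, and Cauchy--Schwarz gives \eqref{eq:dual}. Conversely, \eqref{eq:dual} for finitely supported $m$ makes $\hat m\mapsto\int\Psi\,dm$ a functional of norm at most $\sqrt J$ on a subspace of $L^2(\lambda)$. Represent it by some $\phi$ and take $m=\delta_\xi$.

Let $\norm{s}=1$. If $g_{s,Q}=\Psi$ on $\D$, then $\phi=\eta_Q/\chi_s^*$ on $\{\chi_s\ne0\}$ shows that $J_s(\Psi)\le\norm{Q}_{\HS}^2$. Conversely, an admissible $\phi$ may be replaced by $(\phi(\zeta)+\phi^*(-\zeta))/2$ without increasing its norm, because $|\chi_s|$ is even and $\Psi$ is real. Then $\tilde\Psi=\Fs[\phi|\chi_s|^2]$ is a real continuous extension in $L^2$ with $c_s(\tilde\Psi)=\int|\phi|^2|\chi_s|^2$, and Proposition~\ref{prop:transfer} supplies the receiver.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:auto}]
The lower bound is Cauchy--Schwarz. For the upper bound, let $\Psi=\Fs w$ on $\D$. Symmetrizing as above, we may assume that $|w|$ is even, and we may assume $w\ne0$. Put $q=|w|/\norm{w}_1$ and $p=(\delta_0+q)/2$. Then $p^\circ\ge q/2$, so $w=\phi p^\circ$ with $|\phi|\le2\norm{w}_1$, and $\int|\phi|^2dp^\circ\le2\norm{w}_1^2$.

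For the equality case let $\norm{\Psi}_A=1$. If $|w|=p^\circ$, take $\phi=dw/d|w|$. Conversely, let $w_n=\phi_np_n^\circ$ represent $\Psi$ with $\int|\phi_n|^2dp_n^\circ\to1$. Since $\int|\phi_n|\,dp_n^\circ\ge1$, we get $\int(|\phi_n|-1)^2dp_n^\circ\to0$, and so $\norm{|w_n|-p_n^\circ}_1\to0$. Along a subsequence, $w_n\to w$ and $p_n^\circ\to\lambda$ vaguely, with $|w|\le\lambda$. Testing against $\hat m$ for smooth $m$ supported in the interior of $\D$ shows that $\Fs w=\Psi$ there, hence on $\D$. Thus $1\le\norm{w}_1\le\norm{\lambda}_1\le1$. It follows that $|w|=\lambda$ and that $(p_n^\circ)$ is tight.

If a ball has $p_n^\circ$-mass above $1-\delta$, some translate of it has $p_n$-mass above $1-\delta$. Any two sets of $p_n$-mass above $1/2$ intersect, so suitable translates of the $p_n$ form a tight sequence. A limit point $p$ of that sequence has $p^\circ=\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
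(i) By \eqref{eq:moyal}, $p_0=|\chi_{s,\varphi}|^2$ is a probability density, and \eqref{eq:self} gives
\[
|\chi_s(\xi)|^2=e^{\pi|\xi|^2}(\Fs p_0^\circ)(\xi).
\]
On $[-2r,2r]^2$ we have $\pi|\xi|^2=\Fs v$ for a measure $v$ with $|v|$ even and $\norm{v}_1\le2\pi(2r)^2=2\pi a$. Write $\exp_*v=\sum_{k\ge0}v^{*k}/k!$. By \eqref{eq:gram},
\[
\norm{m}_s^2=\int|\hat m|^2d(p_0^\circ*\exp_*v)\le\int|\hat m|^2d(p_0^\circ*\exp_*|v|).
\]
The last measure equals $e^{\norm{v}_1}p^\circ$ for the probability measure $p=e^{-\norm{v}_1/2}\,p_0*\exp_*(|v|/2)$.

(ii) Let $r\le1/64$. Enlarging $r$ by a factor of at most two, we may assume $1/(4r)\in16\Z$. Let $\Lambda=16\Z\times\Z$, and let $\beta$ be the probability measure on $\Lambda$ with mass proportional to $(1+|i|)^{-3}$ at $i/(4r)$, $i\in\Z^2$. All implied constants below are absolute.

\emph{Multipliers.} Suppose $F(0)=0$, $\nabla F(0)=0$, and the second and third derivatives of $F$ are bounded by $K$ on $[-2r,2r]^2$. Then $\theta(\xi)F(r\xi)$ has $C^3$ norm $O(Kr^2)$, so its Fourier coefficients for the period four are $O(Kr^2(1+|i|)^{-3})$. Hence $F=\Fs v$ on $[-r,r]^2$ with $|v|\le O(Kr^2)\beta$, and
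\begin{equation}\label{eq:mult}
|\widehat{Fm}(\zeta)|\le O(Kr^2)\int|\hat m(\zeta+y)|\,d\beta(y).
\end{equation}
By Jensen's inequality, the last integral has $L^2(q)$ norm at most $\norm{m}_{q*\beta}$ for every probability measure $q$.

\emph{Rounding.} Draw $z$ from $p$, and round it at random to a corner $k$ of its lattice cell so that $\E[k\mid z]=z$. Let $p_1$ be the law of $k$. Write $e_{z-k}=e^{u}$, with $u$ linear in $\xi$ and in $z-k$, and put $F_{z-k}=e^u-1-ue^u$. Then $e_k(1+F_{z-k})=e_z(1-u)$ has conditional mean $e_z$, so
\[
\hat m(z)=\E\big[\hat m(k)+\widehat{F_{z-k}m}(k)\bigm|z\big].
\]
The functions $F_{z-k}$ satisfy \eqref{eq:mult} with $K=O(1)$. Therefore
\begin{equation}\label{eq:round}
\norm{m}_p\le\norm{m}_{p_1}+O(r^2)\norm{m}_{p_1*\beta}.
\end{equation}

\emph{Pulses.} Let $B$ be the $15$-fold convolution of $\mathbf 1_{[-1/2,1/2]}$ and let $h=\sqrt B$. The spline $B$ is $C^{13}$, positive on $(-7.5,7.5)$, and proportional to $(7.5-|t|)^{14}$ near the ends of this interval, so $h\in C^6(\R)$. Its Fourier transform is $\sinc^{15}$, where $\sinc y=\sin(\pi y)/(\pi y)$. Consequently the pulses $h_k=\Tsh_{-k}h$, $k\in\Lambda$, are orthonormal. Integer shifts compose without phase factors, so \eqref{eq:commute} gives
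\begin{align*}
\ip{\Tsh_\xi h_k}{h_l}&=e_k(\xi)\big(\delta_{kl}+R_{k-l}(\xi)\big),\\
R_d(\xi)&=\ip{\Tsh_\xi h}{\Tsh_dh}-\delta_{d0}.
\end{align*}
On $[-2r,2r]^2$, disjoint supports make $R_d$ vanish unless $d=(0,n)$, in which case
\[
R_d(\xi)=\int h(t-\tau)h(t)e^{j2\pi(\nu-n)t}\,dt-\delta_{n0}.
\]
At $\xi=0$, both $R_d$ and $\partial_\nu R_d$ vanish, because at each integer $n$ the function $\sinc^{15}$ equals $\delta_{n0}$ and has zero derivative. Also $\partial_\tau R_d(0)=-\frac12\int B'(t)e^{-j2\pi nt}dt=0$. Two integrations by parts bound the derivatives of $R_d$ up to order three by $O((1+n^2)^{-1})$.

For a probability measure $q$ on $\Lambda$, let $s=\sum_k\sqrt{q_k}\,h_k$, of unit norm, and let $H=\int\Tsh_\xi\,dm(\xi)$. Then
\[
\ip{Hs}{h_l}=\sqrt{q_l}\,\hat m(l)+\sum_d\sqrt{q_{l+d}}\;\widehat{R_dm}(l+d).
\]
Bessel's inequality, the triangle inequality in $\ell^2(\Lambda)$, and \eqref{eq:mult} yield
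\begin{equation}\label{eq:pulse}
\norm{Hs}\ge\norm{m}_q-O(r^2)\norm{m}_{q*\beta}.
\end{equation}

\emph{Absorbing the errors.} The probability measure $p_2=\sum_{i\ge1}2^{-i}p_1*\beta^{*i}$ on $\Lambda$ satisfies $p_1*\beta\le2p_2$ and $p_2*\beta\le2p_2$. Put $X=\norm{m}_{p_1}$ and $Y=\norm{m}_{p_2}$. For every convex combination $q$ of $p_1$ and $p_2$, the error terms in \eqref{eq:round} and \eqref{eq:pulse} are then at most $\varepsilon Y$, where $\varepsilon$ is an absolute multiple of $r^2$. Choose $a_0$ so that $\varepsilon\le1/4$, and take $q=(1-2\varepsilon)p_1+2\varepsilon p_2$. By concavity of the square root, $\norm{m}_q\ge(1-2\varepsilon)X+2\varepsilon Y$. Hence
\begin{equation}\label{eq:first}
\norm{Hs}\ge(1-2\varepsilon)X+\varepsilon Y\ge(1-2\varepsilon)\norm{m}_p,
\end{equation}
with $s$ independent of $m$.

\emph{Squaring.} For points $\xi_i\in\D$, let $G_{il}=\ip{\Tsh_{\xi_i}s}{\Tsh_{\xi_l}s}$ and $P_{il}=(1-2\varepsilon)^2(\Fs p)(\xi_i-\xi_l)$. Inequality \eqref{eq:first} says that $G\succeq P\succeq0$. Let $\odot$ and the bar denote entrywise product and conjugation. Schur's product theorem gives
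\[
G\odot\bar G-P\odot\bar P=(G-P)\odot\bar G+P\odot(\bar G-\bar P)\succeq0 .
\]
Since $|G_{il}|=|\chi_s(\xi_i-\xi_l)|$ and $|\Fs p|^2=\Fs p^\circ$, \eqref{eq:gram} turns this into $\norm{m}_s^2\ge(1-2\varepsilon)^4\norm{m}_{p^\circ}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{Local norms.} Assume $\Psi\ne0$. Let $W=|\Fs\Psi|$, $I_k=k+[-\frac12,\frac12)^2$ for $k\in\Z^2$, and $N=\sum_k\norm{W}_{L^2(I_k)}$. With $R=\max\{1,r\}$ we have $\Psi=\theta(\cdot/R)\Psi$. Thus $W$ is at most a constant times its own convolution with $R^2(1+R|\zeta|)^{-3}$. Any translate of the latter function has $L^2$ norm $O(R)$, and is $O(d^{-3})$ at distance $d\ge1$ from its center. Summing over cells gives
\begin{equation}\label{eq:N}
N=O(R)\,\norm{W}_{L^1}.
\end{equation}

\emph{A random waveform.} Let $b_k=\norm{W}_{L^2(I_k)}/N$, $\varepsilon=10^{-4}$, and $\varphi_k=\Tsh_k\varphi$. With $\gamma_k$ independent and uniform on the complex unit disk, put
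\[
s=\varphi+\varepsilon\sum_k\sqrt{b_k}\,\gamma_k\varphi_k .
\]
The Gram matrix of the $\varphi_k$ has absolute row sums $\sum_ke^{-\pi|k|^2/2}<4$, so always $\norm{s-\varphi}\le2\varepsilon$. We claim that
\begin{equation}\label{eq:inverse}
\E\,|\chi_s(\zeta)|^{-1}\le\frac{12}{\varepsilon\sqrt{b_k}}\qquad(\zeta\in I_k,\ b_k>0).
\end{equation}
For $|\zeta|\le2$ this follows from $|\chi_s|\ge e^{-2\pi}-4\varepsilon-4\varepsilon^2\ge\varepsilon$. For $|\zeta|>2$, fix all variables except $\gamma_k$. Changing $\gamma_k$ to $\gamma_k'$ changes $s$ to $s'=s+d\varphi_k$ with $d=\varepsilon\sqrt{b_k}(\gamma_k'-\gamma_k)$, and
\[
\chi_{s'}(\zeta)-\chi_s(\zeta)=d^*\ip{\Tsh_\zeta s'}{\varphi_k}+d\ip{\Tsh_\zeta\varphi_k}{s}.
\]
As $|\zeta-k|^2\le1/2$, the first inner product has modulus at least $e^{-\pi/4}-2\varepsilon$. As $|\zeta+k|>3$, the second has modulus at most $e^{-9\pi/2}+2\varepsilon$. The difference therefore has modulus at least $|d|/3$. So the values of $\gamma_k$ with $|\chi_s(\zeta)|<t$ form a set of diameter at most $6t/(\varepsilon\sqrt{b_k})$, whose probability is at most $36t^2/(\varepsilon^2b_k)$. Integrating this bound gives \eqref{eq:inverse}.

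\emph{Two samples.} Let $s_1,s_2$ be independent copies of $s$, and let $S=|\chi_{s_1}|^2+|\chi_{s_2}|^2\ge2|\chi_{s_1}||\chi_{s_2}|$. By \eqref{eq:inverse},
\[
\E\int\frac{W^2}{S}\le\frac{72}{\varepsilon^2}\sum_{b_k>0}\frac{\norm{W}_{L^2(I_k)}^2}{b_k}=\frac{72N^2}{\varepsilon^2}.
\]
Fix a realization that obeys this bound. The functions $\Psi_i=\Fs[\,|\chi_{s_i}|^2\Fs\Psi/S\,]$ are real and continuous, sum to $\Psi$, and satisfy $c_{s_1}(\Psi_1)+c_{s_2}(\Psi_2)=\int W^2/S$. Proposition~\ref{prop:transfer} supplies the receivers. Normalizing the waveforms costs a factor of at most $(1+2\varepsilon)^4$, and \eqref{eq:N} gives \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mux}]
(i) Call $\max\{\norm{s}^2,\norm{Q}_{\HS}^2\}$ the \emph{size} of $(s,Q)$. The scaling $(ts,Q/t^2)$ preserves the kernel, so $C(\Psi)^{1/3}$ is the infimum of the sizes of the pairs that compute $\Psi$ on $\D$.

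\emph{Merging.} Given pairs $(s,Q)$ and $(s',Q')$, put $s_z=s+\Tsh_zs'$ and $Q_z=Q+\Tsh_zQ'\Tsh_z^*$, and let $|z|\to\infty$. The shifted terms tend weakly to zero, so squared norms add in the limit, and the size is at most the sum of the two sizes plus $o(1)$. We claim that
\begin{equation}\label{eq:merge}
\norm{g_{s_z,Q_z}-g_{s,Q}-g_{s',Q'}}_A\to0 .
\end{equation}
By \eqref{eq:commute}, the difference consists of $g_{s',Q}(\xi+z)$, $g_{s,Q'}(\xi-z)$, and the mixed terms $2\Real\ip{P\Tsh_\xi s}{\Tsh_\xi\Tsh_zs'}$ for $P\in\{Q,\Tsh_zQ'\Tsh_z^*\}$. The first two are translates of fixed elements of $\Fs L^1$. Their norms on $\D$ tend to zero because compactly supported functions are dense in $\Fs L^1$. By \eqref{eq:transfer}, a mixed term has norm at most $2\int|\eta_P(\zeta)||\chi_{s,s'}(\zeta-z)|\,d\zeta$. This tends to zero because both factors are in $L^2$ and $|\eta_P|$ does not depend on $z$. So \eqref{eq:merge} holds.

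\emph{Correcting.} Let $\Phi$ be real with $\Phi=\Fs w$ on $\D$ and $\norm{w}_1<\delta$. Its extension $\theta(\cdot/r)\Real\Fs w$ vanishes outside a square of area $4a$ and has a spectrum of $L^1$ norm $O(\delta)$. By Theorem~\ref{thm:two}, $\Phi$ is on $\D$ the sum of the kernels of two pairs of size
\begin{equation}\label{eq:size}
O\big((1+a)^{1/3}\delta^{2/3}\big).
\end{equation}
Now merge pairs that compute $\Psi$ and $\Psi'$, with $z$ so large that the size exceeds the sum of their sizes by less than $\delta$ and the kernel error has Wiener norm below $\delta$. Merge in, one after the other, two pairs as in \eqref{eq:size} that cancel this error, with shifts so large that the new error is below $\delta/2$. Repeat with $\delta/2,\delta/4,\dots$. The $k$th correction changes waveform and receiver by $O((1+a)^{1/6}(2^{-k}\delta)^{1/3})$ in norm. The pairs therefore converge, their kernels converge uniformly, and the limit computes $\Psi+\Psi'$ on $\D$. Letting $\delta\to0$ gives \eqref{eq:mux}.

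(ii) Fix $n$, let $\varphi_i(t)=L^{i/2}\varphi(L^it)$, and let $L\to\infty$. The kernel $\Psi_i=|\chi_{\varphi_i}|^2$ of the pair $(\varphi_i,\varphi_i\varphi_i^*)$ has cost at most one. Since $|\chi_{u,v}|\le\norm{u}_{L^1}\norm{v}_{L^\infty}$, and likewise with $u$ and $v$ exchanged, $\varepsilon=\max_{i\ne l}\norm{\chi_{\varphi_i,\varphi_l}}_{L^\infty}$ tends to zero.

The operator $V_i\phi=\int\phi(\zeta)\Tsh_\zeta\varphi_i\,d\zeta$ has norm at most one from $L^1$ and from $L^2$ into $L^2(\R)$, hence also from $L^{4/3}$. For $i\ne l$, $V_l^*V_i$ has norm at most $\varepsilon$ from $L^1$ to $L^\infty$ and at most one on $L^2$. By the Riesz--Thorin theorem, its norm from $L^{4/3}$ to $L^4$ is at most $\sqrt\varepsilon$. Given a unit-norm $s$, choose $\phi_i$ of unit $L^{4/3}$ norm with $\ip{s}{V_i\phi_i}=\norm{V_i^*s}_{L^4}=\norm{\chi_{s,\varphi_i}}_{L^4}$. The Gram matrix of the $V_i\phi_i$ has norm at most $1+n\sqrt\varepsilon$, so
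\[
\sum_i\norm{\chi_{s,\varphi_i}}_{L^4}^2\le1+o(1)
\]
uniformly in $s$.

Let $m_i$ be the probability measure with density $2\Psi_i^2$. Gaussian integration gives $\hat m_i=|\chi_{\varphi_i}|$, $\int\Psi_i\,dm_i=2/3$, and $\int\hat m_i\hat m_l\le2/L$ for $i\ne l$. By \eqref{eq:self} and Parseval's identity, $\norm{m_i}_s=\norm{\chi_{s,\varphi_i}}_{L^4}^2$. Thus there are $n/2$ indices with $\norm{m_i}_s\le2/n+o(1)$. The sum $m$ of these $m_i$ satisfies
\[
\int\sum_i\Psi_i\,dm\ge\frac n3,\qquad\norm{m}_s^2\le\frac2n+o(1).
\]
These bounds have the ratio $(n/3)^2/(2/n)=n^3/18$ in the limit. Fix a large $L$. Restricting the $m_i$ to a sufficiently large square $\D$ changes both quantities arbitrarily little, uniformly in $s$. Then \eqref{eq:dual} gives $J_s(\sum_i\Psi_i)\ge n^3/20$ for every $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Parts (i) and (ii).} Lemmas~\ref{lem:dual} and \ref{lem:compare} give the lower bound in \eqref{eq:formula} for all $a$ and the upper bound for $a\le a_0$. For $a>a_0$, apply \eqref{eq:size} to $\Psi$ itself and use \eqref{eq:mux}. This gives $C(\Psi)\le O(1+a)\norm{\Psi}_A^2\le O(a)\,C^0(\Psi)$. The upper bound in \eqref{eq:main} now follows from Proposition~\ref{prop:auto}, after enlarging $\kappa$. The lower bound follows from \eqref{eq:moyal} and \eqref{eq:transfer}.

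\emph{Part (iii), constants.} Let $m_0$ be the uniform probability measure on $\D=[-r,r]^2$, and let $f=|\hat m_0|^2=\sinc^2(\sqrt a\,x)\sinc^2(\sqrt a\,\omega)$. We claim that, for all $u,v,z$,
\begin{equation}\label{eq:bump}
\int f(\zeta-z)|\chi_{u,v}(\zeta)|^2d\zeta\le\norm{u}^2\norm{v}^2/b .
\end{equation}
For unit norms, $|\chi_{u,v}|^2$ is a probability density bounded by one, so the integral is at most $\int f=1/a$. Also, $\sinc^2y\le1/(1+y^2)$ gives $f\le1/(1+a|\zeta|^2)$. The integral is therefore at most that of the latter function over the centered disk of unit area, namely
\[
\frac\pi a\ln\Big(1+\frac a\pi\Big)\le\Big(1+\frac a\pi\Big)^{-1/2}.
\]
For $a\le7/6$ this is at most $1/(1+a/7)$, and for $a\ge7/6$ we have $b=a$. This proves \eqref{eq:bump}. Testing \eqref{eq:dual} with $m_0$ gives $C(1)\ge b$, and $p=\delta_0$ gives $C^0(1)=1$.

\emph{Part (iii), cosines.} Let $z=(X,0)$ with $X\to\infty$, and let $\Psi=\cos(2\pi X\nu)$, of Wiener norm one. For $m=2\Psi m_0$ we have $\int\Psi\,dm\to1$ and $\hat m(\zeta)=\hat m_0(\zeta-z)+\hat m_0(\zeta+z)$. The product of these two terms tends to zero uniformly. Since $|\chi_s|$ is even,
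\begin{equation}\label{eq:cosine}
\norm{m}_s^2=2\int f(\zeta-z)|\chi_s(\zeta)|^2d\zeta+o(1)
\end{equation}
uniformly over unit-norm $s$.

Delete from $s$ an $X$-periodic family of time intervals of length $\sqrt X$. By averaging, some placement of the family removes energy at most $1/\sqrt X$. What remains is $s'=\sum_ns_n$, where the $s_n$ occupy consecutive intervals of length $X-\sqrt X$. By \eqref{eq:moyal}, replacing $s$ with $s'$ changes the integral in \eqref{eq:cosine} by $o(1)$. So does restricting it to the strip $|x-X|<\sqrt X$, outside which $f(\zeta-z)=o(1)$.

On this strip, $\chi_{s'}=\sum_n\chi_{s_{n-1},s_n}$. For fixed $x$, the terms are Fourier transforms of functions whose supports are at least $\sqrt X$ apart. The weight $\sinc^2(\sqrt a\,\omega)$ has its spectrum in $[-\sqrt a,\sqrt a]$, so the terms are orthogonal for this weight once $X>a$. By \eqref{eq:bump},
\[
\norm{m}_s^2\le\frac2b\sum_n\norm{s_{n-1}}^2\norm{s_n}^2+o(1)\le\frac1{2b}+o(1),
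\]
because the sum is at most the product of the total energies of the even and the odd pieces. Now \eqref{eq:dual} gives $C(\Psi)\ge2b-o(1)$.
\end{proof}

\section{Proofs for Sections~\ref{sec:boundary} and \ref{sec:statistics}}\label{app:boundary}
\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
A shear and a dilation reduce the problem to $\alpha=0$ and $U=1$. They act on waveforms by chirp multiplication and time scaling, and so preserve constant envelopes and the product $TU$. Write $L=\ln n$.

\emph{Lower bounds.} On the segment $\tau=0$, let $m$ have the density $[(1-|\nu|)_+-(1-n|\nu|)_+]/\nu$, which is bounded, odd, and nonnegative for $\nu>0$. For $x\ge0$ and $\ell>0$,
\[
\int\Big(1-\frac{|\nu|}\ell\Big)_{\!+}\frac{\sin2\pi\nu x}{\nu}\,d\nu=\pi\int_{-x}^x\ell\sinc^2(\ell y)\,dy,
\]
which lies in $[0,\pi]$. Hence $|\hat m|\le\pi$. Also $\int\Psi_n\,dm\ge\int_{1/n}^1(1-\nu)\,d\nu/\nu\ge L-1$. Thus $\norm{\Psi_n}_A\ge(L-1)/\pi$, and \eqref{eq:main} gives the lower bound in \eqref{eq:boundary}.

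For a constant envelope, Plancherel's identity gives $\int|\chi_s(x,\omega)|^2d\omega\le1/T$ for every $x$. Take instead the measure $m$ with density $\Psi_n$ on the same segment. Then $\norm{m}_s^2\le T^{-1}\int_{-1}^1\Psi_n^2\,d\nu$, so $J_s(\Psi_n)\ge T\int_{-1}^1\Psi_n^2\,d\nu\ge T(1-1/n)$.

\emph{The main part of the kernel.} Averaging a unit step over a window of width $2/n$ gives
\[
\Psi_n=\frac12+\frac1\pi\int_0^\infty\sinc(2x/n)\frac{\sin2\pi\nu x}{x}\,dx .
\]
Put $x_1=e^{\sqrt L}$ and $\Phi=\pi^{-1}\int_{x_1}^n\sin(2\pi\nu x)\,dx/x$. We bound $\norm{\Psi_n-\Phi}_A$ by splitting the integral. The range $x\le1$ contributes $O(1)$, since $\norm{\sin2\pi\nu x}_A\le\sinh2\pi x$ by the power series. The range $[1,x_1]$ contributes at most $\sqrt L/\pi$. The ranges $[x_1,n]$ and $[n,\infty)$ contribute $O(1)$, since $|1-\sinc(2x/n)|=O(x/n)$ and $|\sinc(2x/n)|\le n/x$. Hence $\norm{\Psi_n-\Phi}_A=O(\sqrt L)$.

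\emph{The waveform.} Let $s=\sqrt f$ for the probability density
\[
f(t)=\frac{c_n}{(t+e)\sqrt{\ln(t+e)}},\qquad0\le t\le2n .
\]
Here $\int_0^yf=2c_n(\sqrt{\ln(y+e)}-1)$, so $c_n\sim1/(2\sqrt L)$. As $f$ decreases on its support, its autocorrelation satisfies
\[
f^\circ(x)\ge f\Big(x+\frac xL\Big)\int_0^{x/L}f=\frac{1+o(1)}{2Lx}
\]
uniformly for $x_1\le x\le n$. Let $\phi(x)=j/(2\pi xf^\circ(x))$ for $x_1\le|x|\le n$ and $\phi=0$ elsewhere. Let $Q$ be the Hermitian integral operator with entries $s(t)\phi(t-t')s(t')$. Then
\begin{align*}
g_{s,Q}(0,\nu)&=\int\phi(x)f^\circ(x)e^{-j2\pi\nu x}dx=\Phi(\nu),\\
\norm{Q}_{\HS}^2&=\int|\phi|^2f^\circ\le(1+o(1))L^2/\pi^2 .
\end{align*}

\emph{Nonzero delays.} Put $\varepsilon=\sqrt{f(0)}=o(1)$. The waveform has total variation $2\varepsilon$, so its Fourier transform is at most $\varepsilon/(\pi|y|)$ at frequency $y$. Its projection $u$ onto the band $|y|\le\varepsilon$ thus has $\norm{s-u}^2\le2\varepsilon/\pi^2$. By \eqref{eq:moyal} and \eqref{eq:transfer}, the spectrum of $g_{s,Q}-g_{u,Q}$ has $L^1$ norm $o(L)$. Projecting this spectrum onto the $x$ axis shows that the slice of the difference at $\tau=0$, extended constantly in $\tau$, also has Wiener norm $o(L)$.

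Now expand $u(t-\tau)=\sum_k(-\tau)^ku^{(k)}(t)/k!$ in both arguments of $g_{u,Q}$. Since $\norm{u^{(k)}}\le(2\pi\varepsilon)^k$ and $\norm{\tau^k}_A\le\tau_0^k$, the same estimate for slices gives
\[
\norm{g_{u,Q}(\tau,\nu)-g_{u,Q}(0,\nu)}_A\le(e^{4\pi\varepsilon\tau_0}-1)\norm{Q}_{\HS},
\]
which is $o(L)$. Altogether $\norm{\Psi_n-g_{s,Q}}_A=o(L)$. By \eqref{eq:mux} and \eqref{eq:main}, $C(\Psi_n)^{1/3}\le\norm{Q}_{\HS}^{2/3}+o(L^{2/3})$, which proves \eqref{eq:boundary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
\emph{Upper bound.} Let $s$ have energy $E$, and let $Q=\sum_iq_ih_ih_i^*$, with orthonormal $h_i$, have kernel $\Psi$ on $\D$. If $z_i$ is the readout of the template $h_i$, the series $\sum_iq_i(|z_i|^2-\sigma^2)$ converges in mean square and has mean $\int\Psi\,d\mu$. As a Gaussian quadratic form, it has variance $\tr(Q\Sigma Q\Sigma)\le(\sigma^2+E\bar\mu)^2\norm{Q}_{\HS}^2$. Average $M$ looks and apply \eqref{eq:main}.

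\emph{Lower bound.} We use the argument of Chapman and Robbins \cite{chapman1951minimum}. Take a scheme of finite worst-case variance $V'$ and a real measure $m=\sum_km_k\delta_{\xi_k}$ with finite support in $\D$. Let $\mu$ have mass below $\bar\mu$ and positive reflectivity at every $\xi_k$. For small $t$, $\mu+tm$ is then an admissible scene.

In a look with waveform $s$, this perturbation changes $\Sigma$ by $t\Delta$, where $\Delta=\sum_km_k(\Tsh_{\xi_k}s)(\Tsh_{\xi_k}s)^*$. By \eqref{eq:gram}, $\norm{\Delta}_{\HS}\le E\norm{\hat m}_{L^\infty}$ for every $s$ of energy $E$. The finitely many nonzero eigenvalues $\vartheta_i$ of $\Sigma^{-1/2}\Delta\Sigma^{-1/2}$ therefore satisfy
\[
\sum_i\vartheta_i^2\le\mathcal I:=E^2\norm{\hat m}_{L^\infty}^2/\sigma^4 .
\]
Diagonalization shows that, given the past, the likelihood ratio of the look has second moment $\prod_i(1-t^2\vartheta_i^2)^{-1}\le(1-t^2\mathcal I)^{-1}$ under $\mu$. Conditioning look by look bounds the second moment for the whole scheme by $(1-t^2\mathcal I)^{-M}$. Unbiasedness and Cauchy--Schwarz give
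\[
t^2\Big(\int\Psi\,dm\Big)^2\le V'\big((1-t^2\mathcal I)^{-M}-1\big).
\]
Letting $t\to0$ yields
\begin{equation}\label{eq:test}
\Big|\int\Psi\,dm\Big|\le K\norm{\hat m}_{L^\infty},\qquad K^2=ME^2V'/\sigma^4 .
\end{equation}

Next let $m$ have a real smooth density supported in the interior of $\D$. By Poisson's summation formula, the transforms of its Riemann sums on finer and finer grids have supremum norms tending to $\norm{\hat m}_{L^\infty}$. So \eqref{eq:test} holds for this $m$ as well. These $\hat m$ vanish at infinity, so the Hahn--Banach and Riesz theorems give a complex measure $w$ with $\norm{w}_1\le K$ and $\int\Psi\,dm=\Real\int\hat m\,dw$ for all such $m$. By continuity, $\Psi=\Real\Fs w$ on $\D$, and hence $\norm{\Psi}_A\le K$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{azimi2026scene} S.~M. Azimi-Abarghouyi and C.~G. Brinton, ``Over-the-scene computation: Illumination-programmed functional sensing of unresolvable populations,'' arXiv:2611.07732, 2026.
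\bibitem{werner1984quantum} R.~Werner, ``Quantum harmonic analysis on phase space,'' \emph{J. Math. Phys.}, vol.~25, pp.~1404--1411, 1984.
\bibitem{sussman1962least} S.~M. Sussman, ``Least-square synthesis of radar ambiguity functions,'' \emph{IRE Trans. Inf. Theory}, vol.~8, pp.~246--254, 1962.
\bibitem{price1965bounds} R.~Price and E.~M. Hofstetter, ``Bounds on the volume and height distributions of the ambiguity function,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, pp.~207--214, 1965.
\bibitem{grochenig2020zeros} K.~Gr\"ochenig, P.~Jaming, and E.~Malinnikova, ``Zeros of the Wigner distribution and the short-time Fourier transform,'' \emph{Rev. Mat. Complut.}, vol.~33, pp.~723--744, 2020.
\bibitem{dedios2026holes} J.~de~Dios~Pont, P.~Jaming, L.~Liehr, and M.~A. Taylor, ``Prescribed holes in the time frequency plane and ptychographic phase retrieval,'' arXiv:2611.40713, 2026.
\bibitem{deleeuw1977coefficients} K.~de~Leeuw, J.-P. Kahane, and Y.~Katznelson, ``Sur les coefficients de Fourier des fonctions continues,'' \emph{C. R. Acad. Sci. Paris S\'er. A}, vol.~285, pp.~1001--1003, 1977.
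\bibitem{kozek1998nonorthogonal} W.~Kozek and A.~F. Molisch, ``Nonorthogonal pulseshapes for multicarrier communications in doubly dispersive channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~16, pp.~1579--1589, 1998.
\bibitem{jung2008approximate} P.~Jung, ``On the approximate eigenstructure of time-varying channels,'' arXiv:0803.0610, 2008.
\bibitem{strang1973fourier} G.~Strang and G.~Fix, ``A Fourier analysis of the finite element variational method,'' in \emph{Constructive Aspects of Functional Analysis}. Rome: Edizioni Cremonese, 1973.
\bibitem{elfving1952optimum} G.~Elfving, ``Optimum allocation in linear regression theory,'' \emph{Ann. Math. Statist.}, vol.~23, pp.~255--262, 1952.
\bibitem{hoctor1990unifying} R.~T. Hoctor and S.~A. Kassam, ``The unifying role of the coarray in aperture synthesis for coherent and incoherent imaging,'' \emph{Proc. IEEE}, vol.~78, pp.~735--752, 1990.
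\bibitem{leith1962reconstructed} E.~N. Leith and J.~Upatnieks, ``Reconstructed wavefronts and communication theory,'' \emph{J. Opt. Soc. Am.}, vol.~52, pp.~1123--1130, 1962.
\bibitem{motzkin1965maxima} T.~S. Motzkin and E.~G. Straus, ``Maxima for graphs and a new proof of a theorem of Tur\'an,'' \emph{Canad. J. Math.}, vol.~17, pp.~533--540, 1965.
\bibitem{fichtenberger2023constant} H.~Fichtenberger, M.~Henzinger, and J.~Upadhyay, ``Constant matters: Fine-grained error bound on differentially private continual observation,'' in \emph{Proc. Int. Conf. Mach. Learn.}, 2023.
\bibitem{grochenig2001foundations} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}. Boston: Birkh\"auser, 2001.
\bibitem{rudin1962fourier} W.~Rudin, \emph{Fourier Analysis on Groups}. New York: Interscience, 1962.
\bibitem{chapman1951minimum} D.~G. Chapman and H.~Robbins, ``Minimum variance estimation without regularity assumptions,'' \emph{Ann. Math. Statist.}, vol.~22, pp.~581--586, 1951.
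\end{thebibliography}

\end{document}
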